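\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\psh}[1]{\widehat{#1}}
\newcommand{\src}{\mathbf{s}}
\newcommand{\tgt}{\mathbf{t}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Trans}{\Sigma_0\text{-}\mathbf{Trans}}
\newcommand{\st}{\mathit{st}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\cref}[1]{\widetilde{#1}}

\title[A short proof of congruence of bisimilarity]{A short proof of congruence of substitution-closed bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Operational semantics; categorical semantics; applicative bisimilarity; Howe's method}

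\begin{document}

\begin{abstract}
Hirschowitz and Lafont (2022) proved that substitution-closed bisimilarity, a categorical form of applicative bisimilarity, is a congruence whenever the transition rules preserve functional bisimulations. We give a short and elementary proof of their theorem. We show that the precongruence generated by a substitution-closed simulation is again a simulation, by applying Howe's construction to the greatest substitution-closed simulation that this precongruence contains. The precongruence generated by bisimilarity is symmetric, so the theorem follows at once. The transitive closure argument of Howe's method disappears, and with it the hypothesis that the syntax functor preserves sifted colimits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Abramsky's applicative bisimilarity~\cite{Abramsky} is useful because it is a congruence, and this is usually proved by Howe's method~\cite{Howe,Pitts}. Building on work with Borthelle~\cite{BHL}, Hirschowitz and Lafont~\cite{HL} turned the method into a single categorical theorem. It covers several $\lambda$-calculi and a variant of Howe's rule format.

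The hypothesis of their theorem is easy to state, but the proof~\cite[\S9]{HL} is long. It builds a Howe closure on states and another on transitions. It describes the latter as an initial algebra in three ways, with the help of a double bicategory of spans. Finally, it shows that a transitive closure is symmetric, which requires an extra assumption on the syntax.

In this paper, we prove the same theorem using relations on terms, three laws for substitution, and a single induction on transitions.

\subsection{Overview}
Howe's construction enlarges a substitution-closed simulation preorder $S$ to a simulation $H$ which is compatible with the syntax. If $S$ is similarity, then $H=S$ by maximality, and we are done. If $S$ is bisimilarity, maximality cannot be invoked, because $H$ is not known to be symmetric. The customary remedy is to prove that the transitive closure of $H$ is symmetric.

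We change $S$ instead. Let $\sim$ denote bisimilarity.
\begin{enumerate}[label=(\roman*)]
\item Let $P$ be the least precongruence containing $\sim$. It is symmetric, because $\sim$ is.
\item Let $S$ be the greatest substitution-closed simulation \emph{contained in $P$}.
\item The Howe closure of $S$ is a substitution-closed simulation, and it lies within $P$ because $P$ is a precongruence. So it equals $S$.
\item Hence $S$ is a precongruence containing $\sim$, that is, $S=P$. Thus $P$ is a symmetric simulation, and $P={\sim}$.
\end{enumerate}

\subsection{Related work}
The framework and the theorem are those of~\cite{HL}, where syntax is treated following Fiore, Plotkin, and Turi~\cite{FPT,Fiore}. The closure under right composition, and the shape of the argument showing that it is a simulation, are Howe's~\cite{Howe}. Borthelle et al.~\cite{BHL} already used a closure on states only. Our two operations on relations, compatible refinement and relation substitution, come from the work of Gordon~\cite{Gordon} and Lassen~\cite{Lassen}, and laws such as those of Lemma~\ref{lem:laws} are familiar from that tradition. Gavazzo~\cite{Gavazzo} has recently proved congruence of applicative bisimilarity in a point-free algebra of term relations.

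The closest precedent for avoiding the usual transitive closure argument is due to Levy~\cite{Levy}. To handle infinitary syntax, he defines two extensions of the given relation by mutual coinduction, and shows that their intersection is compatible. We need only the ordinary Howe closure. Taking the greatest simulation inside a given preorder is also how Groote and Vaandrager's nested simulations arise~\cite{GV}. To our knowledge, its use in steps (i)--(iv) is new.

Other categorical accounts of Howe's method rest on different notions of specification. Urbat et al.~\cite{UTGMS} treat similarity for higher-order GSOS laws. Urbat~\cite{Urbat} also obtains bisimilarity, through a fibrational version of the transitive closure argument. Hirschowitz and Lafont~\cite{HL23} extend their own framework to programs as labels and to operations other than substitution. We do not consider that extension.

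\subsection{Relation to the original proof}
We use no step of the proof in~\cite{HL}. The differences are as follows.
\begin{enumerate}[label=(\alph*)]
\item As in~\cite[\S9.2]{HL}, closure under substitution is part of the definition of the Howe closure. There, its unfolding equation is obtained from the theory of initial monoid algebras, applied to a new pointed strong endofunctor on spans. Here it is a direct calculation (Lemma~\ref{lem:inversion}).
\item There is no Howe closure on transitions. We apply the hypothesis on the rules once, to the system of \emph{all} pairs of transitions with related endpoints (Lemma~\ref{lem:key}). This replaces~\cite[\S\S9.3--9.6]{HL}.
\item No transitive closure is taken. The five-sentence argument for Proposition~\ref{prop:closure} replaces the symmetry proof of~\cite[\S\S9.1 and~9.7]{HL}.
\item Finitarity and preservation of sifted colimits are never used once the model has been constructed. We therefore obtain a more general statement (Theorem~\ref{thm:general}).
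\end{enumerate}
The only substantial result we import is the standard description of syntax as an initial algebra (Proposition~\ref{prop:syntax}), which serves to define the model.

\subsection{Plan}
In \S\ref{s:framework}, we recall the framework and state the theorem. In \S\ref{s:relations}, we express substitution-closed bisimilarity through relations on terms. We prove congruence in \S\ref{s:congruence} and conclude in \S\ref{s:conclusion}.

\subsection{Notation and preliminaries}
We write $\psh{\C}$ for the category of presheaves on a small category $\C$. Limits, colimits, and images of presheaves are computed pointwise. A \emph{relation} on a presheaf $T$ is a subpresheaf of $T^2$. Relations form a complete lattice. We write $\Delta$ for the diagonal, $R^\dagger$ for the converse of $R$, and $R\seq R'$ for the pointwise composite, in diagrammatic order.

A \emph{span} on $T$ is a morphism $\langle x_1,x_2\rangle\colon X\to T^2$, with \emph{legs} $x_1$ and $x_2$. Its image is a relation, denoted by $|X|$. If there is a span morphism $X\to Y$, then $|X|\subseteq|Y|$, with equality when the morphism is epi. The image of a coproduct of spans is the union of their images.

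\section{Howe contexts and operational semantics}\label{s:framework}
The definitions in this section are from~\cite[\S\S4--6]{HL}. We state their lifting conditions in terms of elements.

\subsection{Transition systems}
\begin{defi}
A \emph{Howe context} is a pair of functors $\src,\tgt\colon\C_1\to\C_0$ between small categories, with a monoidal structure $(\otimes,I)$ on $\psh{\C_0}$ such that each $-\otimes Y$ preserves colimits and each $X\otimes-$ preserves filtered colimits.
\end{defi}
We fix a Howe context. Note that each $-\otimes Y$ preserves coproducts and epimorphisms.

\begin{defi}
A \emph{transition system} $X$ has \emph{states} $X_0\in\psh{\C_0}$, \emph{transitions} $X_1\in\psh{\C_1}$, and a morphism $\langle s,t\rangle\colon X_1\to X_0\src\times X_0\tgt$. We write $r\colon a\Downarrow a'$ when $s(r)=a$ and $t(r)=a'$. A morphism $f\colon X\to Y$ is a pair $f_0\colon X_0\to Y_0$, $f_1\colon X_1\to Y_1$ commuting with $s$ and $t$.

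It is a \emph{functional bisimulation} if, for all $L\in\C_1$, $x\in X_0(\src L)$, and $r\in Y_1(L)$ with $s(r)=f_0(x)$, some $r'\in X_1(L)$ satisfies $s(r')=x$ and $f_1(r')=r$.
\end{defi}

\subsection{Signatures and their models}
A \emph{pointed strong} endofunctor $\Sigma_0$ on $\psh{\C_0}$ comes with morphisms
\[\st_{X,Y}\colon\Sigma_0X\otimes Y\to\Sigma_0(X\otimes Y),\]
natural in $X\in\psh{\C_0}$ and in the pointed object $Y\in I/\psh{\C_0}$. They satisfy unit and associativity axioms~\cite{Fiore}, which we will not use directly.

\begin{defi}
A \emph{$\Sigma_0$-monoid} is a monoid $(M,e,m)$ in $\psh{\C_0}$ with a morphism $\nu\colon\Sigma_0M\to M$ such that
\begin{equation}\label{eq:monoid}
m\circ(\nu\otimes M)=\nu\circ\Sigma_0m\circ\st_{M,M}.
\end{equation}
Morphisms preserve $e$, $m$, and $\nu$. A \emph{transition $\Sigma_0$-monoid} is a transition system with $\Sigma_0$-monoid structure on its states. These form a category $\Trans$, whose morphisms are those transition system morphisms which are $\Sigma_0$-monoid morphisms on states.
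\end{defi}
One thinks of $e$, $m$, and $\nu$ as variables, substitution, and term constructors.

\begin{defi}
A \emph{dynamic signature} $\Sigma_1$ is a functor $\Sigma_1^F\colon\Trans\to\psh{\C_1}$ together with a natural transformation
\[\langle\partial^s,\partial^t\rangle\colon\Sigma_1^F(X)\to\Sigma_0(X_0)\src\times X_0\tgt.\]
A \emph{vertical algebra} is an object $X\in\Trans$ with a morphism $\zeta\colon\Sigma_1^F(X)\to X_1$ such that $\zeta(\rho)\colon\nu(\partial^s\rho)\Downarrow\partial^t\rho$ for all $\rho$.

The pair $(\Sigma_0,\Sigma_1)$ is an \emph{operational semantics signature} if $\Sigma_0$ preserves sifted colimits and $\Sigma_1^F$ is finitary.
\end{defi}
An element of $\Sigma_1^F(X)$ stands for a rule instance with premises in $X$. In~\cite{HL}, finitarity is part of the notion of dynamic signature. We keep it separate because the proof does not need it.

\begin{defi}\label{def:preserves}
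We say that $\Sigma_1$ \emph{preserves functional bisimulations} if the following holds for each morphism $f\colon Y\to X$ of $\Trans$ which is a functional bisimulation, and each $L\in\C_1$. Given $\rho\in\Sigma_1^F(X)(L)$ and $w\in\Sigma_0(Y_0)(\src L)$ with $\Sigma_0(f_0)(w)=\partial^s\rho$, there is $\bar\rho\in\Sigma_1^F(Y)(L)$ such that
\[\Sigma_1^F(f)(\bar\rho)=\rho\qquad\text{and}\qquad\partial^s\bar\rho=w.\]
\end{defi}

Let us now recall the model generated by an operational semantics signature. Its states are given by the following standard result.

\begin{prop}[\cite{FPT,FS,BHL}]\label{prop:syntax}
In a Howe context, let $\Sigma_0$ be finitary and pointed strong. Then there is an initial $\Sigma_0$-monoid $\Z_0$, and $[e,\nu]\colon I+\Sigma_0\Z_0\to\Z_0$ is an initial $(I+\Sigma_0)$-algebra.
\end{prop}

The transition $\Sigma_0$-monoids with states $\Z_0$, and the morphisms which are the identity on states, form the slice category $\psh{\C_1}/(\Z_0\src\times\Z_0\tgt)$. Mapping $X$ to $\Sigma_1^F(X)$, with source $\nu\circ\partial^s$ and target $\partial^t$, defines a finitary endofunctor $\check\Sigma_1$ on this slice. The colimit $\Z$ of its initial chain is its initial algebra. This is the initial vertical algebra of~\cite[\S5.2]{HL}. We will need just two of its properties.

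\begin{defi}
A \emph{subsystem} of a vertical algebra $Z$ is an object $X\in\Trans$ with the same $\Sigma_0$-monoid of states, whose transitions form a subpresheaf $X_1\subseteq Z_1$. We write $j\colon X\to Z$ for the inclusion. We call $Z$ \emph{syntactic} if
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} $[e,\nu]\colon I+\Sigma_0Z_0\to Z_0$ is an isomorphism, and
\item\label{Z2} the only subsystem $X$ such that $\zeta\circ\Sigma_1^F(j)$ factors through $X_1$ is $Z$ itself.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:Z}
The vertical algebra $\Z$ is syntactic.
\end{lem}
\begin{proof}
The structure map of an initial algebra is invertible, which gives~\ref{Z1}. A subsystem as in~\ref{Z2} is a $\check\Sigma_1$-subalgebra of $\Z$. By initiality its inclusion has a section, hence is onto.
\end{proof}

\subsection{The congruence theorem}
\begin{defi}
Let $Z\in\Trans$. A \emph{substitution-closed bisimulation} on $Z$ is a morphism of transition systems $B\to Z^2$ such that both legs $B\to Z$ are functional bisimulations, and $B_0$ has a $Z_0$-module structure $B_0\otimes Z_0\to B_0$ for which both legs $B_0\to Z_0$ are module morphisms.

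\emph{Substitution-closed bisimilarity} $\sim^\otimes$ is the terminal object of the full subcategory that these span among transition systems over $Z^2$.
\end{defi}
Its existence is reproved in Proposition~\ref{prop:bisim}. Here is the theorem of Hirschowitz and Lafont.

\begin{thm}[{\cite[Theorem~6.15]{HL}}]\label{thm:main}
Let $(\Sigma_0,\Sigma_1)$ be an operational semantics signature such that $\Sigma_1$ preserves functional bisimulations. Then substitution-closed bisimilarity on $\Z$ carries a transition $\Sigma_0$-monoid structure for which ${\sim^\otimes}\to\Z^2$ is a morphism in $\Trans$.
\end{thm}

By Lemma~\ref{lem:Z}, it is a special case of the result we will prove.

\begin{thm}\label{thm:general}
Let $\Sigma_0$ be any pointed strong endofunctor, $\Sigma_1$ any dynamic signature preserving functional bisimulations, and $Z$ any syntactic vertical algebra. Then substitution-closed bisimilarity on $Z$ carries a transition $\Sigma_0$-monoid structure for which ${\sim^\otimes}\to Z^2$ is a morphism in $\Trans$.
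\end{thm}

From now on, we fix $\Sigma_0$, $\Sigma_1$, and $Z$ as in Theorem~\ref{thm:general}, and write $T=Z_0$. Unless stated otherwise, spans and relations are on $T$.

\section{Substitution-closed bisimilarity as a relation}\label{s:relations}
In this section, we introduce two operations on relations (\S\ref{ss:operations}), and identify $\sim^\otimes$ with a greatest relation on terms (\S\ref{ss:simulations}).

\subsection{Compatible relations}\label{ss:operations}
Given spans $X$ and $Y$ with legs $x_i$ and $y_i$, we view $I$, $\Sigma_0X$, and $X\otimes Y$ as spans with respective legs
\[e,\qquad\nu\circ\Sigma_0x_i,\qquad m\circ(x_i\otimes y_i)\qquad(i=1,2).\]
These constructions are functorial in span morphisms.

\begin{defi}
For relations $R$ and $Q$, let
\[\cref R=|I+\Sigma_0R|\qquad\text{and}\qquad R[Q]=|R\otimes Q|.\]
\end{defi}
Informally, $\cref R$ relates each variable to itself, and it relates terms with the same head constructor and $R$-related arguments. The relation $R[Q]$ relates the results of applying $Q$-related substitutions to $R$-related terms. Both operations are monotone, and we have $(\cref R)^\dagger=\cref{R^\dagger}$ and $(R[Q])^\dagger=R^\dagger[Q^\dagger]$.

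Since $-\otimes Q$ preserves the epimorphism $X\to|X|$, every span $X$ satisfies
\begin{equation}\label{eq:image}
|X|[Q]=|X\otimes Q|.
\end{equation}

\begin{lem}\label{lem:laws}
For all relations $R$, $R'$, $R_k$, and $Q$, we have
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{law:union} $(\bigcup_kR_k)[Q]=\bigcup_kR_k[Q]$;
\item\label{law:seq} $(R\seq R')[Q]\subseteq R[Q]\seq R'[\Delta]$;
\item\label{law:ref} $\cref R[Q]\subseteq Q\cup\cref{R[Q]}$, provided $Q$ is reflexive.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r_i$ and $q_i$ denote the legs of $R$ and $Q$.

\ref{law:union} Apply~\eqref{eq:image} to $\sum_kR_k$, and use that $-\otimes Q$ preserves coproducts.

\ref{law:seq} Let $X$ be the presheaf of triples $(a,b,c)$ with $a\mathrel Rb\mathrel{R'}c$, with projections $x_1,x_2,x_3$. The span $\langle x_1,x_3\rangle$ has image $R\seq R'$. Define morphisms $X\otimes Q\to T$ by
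\[f=m\circ(x_1\otimes q_1),\qquad g=m\circ(x_2\otimes q_2),\qquad h=m\circ(x_3\otimes q_2).\]
Then $\langle f,g\rangle$ factors through the span $R\otimes Q$, and $\langle g,h\rangle$ factors through $R'\otimes\Delta$. So the image of $\langle f,h\rangle$, which is $(R\seq R')[Q]$ by~\eqref{eq:image}, is contained in $R[Q]\seq R'[\Delta]$.

\ref{law:ref} By~\eqref{eq:image}, we have $\cref R[Q]=|I\otimes Q|\cup|\Sigma_0R\otimes Q|$. The first term is $Q$, by the left unit law of $T$. For the second, as $Q$ is reflexive, it is pointed by $\langle e,e\rangle$, and each $q_i$ preserves the point. Equation~\eqref{eq:monoid} and naturality of $\st$ give
\begin{align*}
m\circ((\nu\circ\Sigma_0r_i)\otimes q_i)&=\nu\circ\Sigma_0m\circ\st_{T,T}\circ(\Sigma_0r_i\otimes q_i)\\
&=\nu\circ\Sigma_0(m\circ(r_i\otimes q_i))\circ\st_{R,Q}.
\end{align*}
So we have span morphisms $\Sigma_0R\otimes Q\to\Sigma_0(R\otimes Q)\to\Sigma_0(R[Q])$, and the second term is contained in $\cref{R[Q]}$.
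\end{proof}

\begin{defi}
A relation $R$ is
\begin{itemize}
\item \emph{substitution-closed} if $R[\Delta]\subseteq R$;
\item \emph{compatible} if $\Delta\subseteq R$, $\cref R\subseteq R$, and $R[R]\subseteq R$;
\item a \emph{precongruence} if it is compatible and transitive.
\end{itemize}
\end{defi}
Compatible relations are substitution-closed, by monotonicity. Both compatible relations and precongruences are closed under converse and arbitrary intersections. In particular, every relation generates a least precongruence.

\subsection{Simulations}\label{ss:simulations}
\begin{defi}
Let $R$ be a relation. A transition $r\colon a\Downarrow a'$ in $Z_1(L)$ is \emph{$R$-matched} if, whenever $a\mathrel Rb$, there is a transition $b\Downarrow b'$ in $Z_1(L)$ with $a'\mathrel Rb'$. We call $R$ a \emph{simulation} if all transitions of $Z$ are $R$-matched.
\end{defi}

\begin{lem}\label{lem:sims}
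Substitution-closed simulations include $\Delta$, and are closed under unions and composition.
\end{lem}
\begin{proof}
For simulations this is immediate. For substitution-closedness, the two legs of $\Delta\otimes\Delta$ are equal, and the other cases are Lemma~\ref{lem:laws}\ref{law:union} and~\ref{law:seq} with $Q=\Delta$.
\end{proof}

\begin{nota}
For a relation $R$ and a subsystem $X$ of $Z$, let $R^X$ be the transition system with states $R$ and transitions
\[(R^X)_1(L)=\{(r,r')\in X_1(L)\times Z_1(L)\mid s(r)\mathrel Rs(r')\text{ and }t(r)\mathrel Rt(r')\}.\]
It has projections $p_1\colon R^X\to X$ and $p_2\colon R^X\to Z$.
\end{nota}

\begin{lem}\label{lem:pairs}
The projection $p_1$ is a functional bisimulation iff all transitions of $X$ are $R$-matched. If $R$ is compatible, then $R^X$ is a transition $\Sigma_0$-monoid, and $p_1$ and $p_2$ are morphisms in $\Trans$.
\end{lem}
\begin{proof}
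The first claim restates the definitions. For the second, the spans $I$, $\Sigma_0R$, and $R\otimes R$ factor through $R$. This equips $R$ with operations $e$, $\nu$, and $m$ that both legs preserve. The axioms hold in $R$ because they hold in $T$ and the legs are jointly monic.
\end{proof}

Let $\sim$ be the union of all substitution-closed relations $R$ such that $R$ and $R^\dagger$ are simulations. This family is closed under converse, so $\sim$ is symmetric. By Lemma~\ref{lem:sims}, it is a substitution-closed simulation.

\begin{prop}\label{prop:bisim}
The subobject ${\sim^Z}\hookrightarrow Z^2$ is substitution-closed bisimilarity $\sim^\otimes$.
\end{prop}
\begin{proof}
Its legs are functional bisimulations by Lemma~\ref{lem:pairs} and symmetry. Since ${\sim}[\Delta]\subseteq{\sim}$, the action of $T$ on $T^2$ restricts to $\sim$. So $\sim^Z$ is a substitution-closed bisimulation.

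Let $B\to Z^2$ be any other, and put $R=|B_0|$. The action on $B_0$ is a span morphism $B_0\otimes\Delta\to B_0$, so $R[\Delta]\subseteq R$ by~\eqref{eq:image}. Given $a\mathrel Rb$ and $r\colon a\Downarrow a'$, choose a state of $B$ over $(a,b)$, and lift $r$ along the left leg to a transition from that state. Its image under the right leg is a transition $b\Downarrow b'$ with $a'\mathrel Rb'$. Thus $R$ is a simulation, and symmetrically so is $R^\dagger$. Hence $R\subseteq{\sim}$, and $B\to Z^2$ factors through the subobject $\sim^Z$, necessarily uniquely.
\end{proof}

By Lemma~\ref{lem:pairs} and Proposition~\ref{prop:bisim}, it remains to show that $\sim$ is compatible.

\section{Congruence of substitution-closed bisimilarity}\label{s:congruence}
We define the Howe closure in \S\ref{ss:howe}, show that it is a simulation in \S\ref{ss:key}, and deduce the theorem in \S\ref{ss:closure}.

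\subsection{Howe closure}\label{ss:howe}
\begin{defi}
The \emph{Howe closure} of a substitution-closed preorder $S$ is the least compatible relation $H$ such that $H\seq S\subseteq H$.
\end{defi}
It exists because these conditions are stable under intersections. We have $S=\Delta\seq S\subseteq H$. Any precongruence $P$ containing $S$ satisfies $P\seq S\subseteq P$, and hence contains $H$.

\begin{lem}\label{lem:inversion}
The Howe closure $H$ of a substitution-closed preorder $S$ satisfies $H=\cref H\seq S$.
\end{lem}
\begin{proof}
Let $K=\cref H\seq S$. Then $K\subseteq H\seq S\subseteq H$. Since $S$ is a preorder, $\cref H\subseteq K$ and $K\seq S\subseteq K$. By minimality of $H$, it suffices to show that $K$ is compatible.

By~\ref{Z1}, $[e,\nu]$ is onto, so $\Delta\subseteq\cref\Delta\subseteq\cref H\subseteq K$. Next, $\cref K\subseteq\cref H\subseteq K$. Finally, $H[K]\subseteq H[H]\subseteq H$, so Lemma~\ref{lem:laws}\ref{law:seq} and~\ref{law:ref} yield
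\[K[K]\;\subseteq\;\cref H[K]\seq S[\Delta]\;\subseteq\;\bigl(K\cup\cref{H[K]}\bigr)\seq S\;\subseteq\;(K\cup\cref H)\seq S\;\subseteq\;K.\qedhere\]
\end{proof}

\subsection{Simulation property}\label{ss:key}
\begin{lem}\label{lem:key}
If a substitution-closed preorder $S$ is a simulation, then so is its Howe closure $H$.
\end{lem}
\begin{proof}
Let $X_1$ be the union of all subpresheaves of $Z_1$ consisting of $H$-matched transitions, and let $j\colon X\to Z$ be the corresponding subsystem. By Lemma~\ref{lem:pairs}, $p_1\colon H^X\to X$ and $p_2\colon H^X\to Z$ are morphisms in $\Trans$, and $p_1$ is a functional bisimulation. We show that every transition in the image of $\zeta\circ\Sigma_1^F(j)$ is $H$-matched. This image is a subpresheaf, so it is then contained in $X_1$, and $X=Z$ by~\ref{Z2}, as required.

Let $\rho\in\Sigma_1^F(X)(L)$, and put $u=\partial^s\rho$ and $a'=\partial^t\rho$. As $j$ is the identity on states, $\rho$ is mapped to a transition $\nu(u)\Downarrow a'$. Assume $\nu(u)\mathrel Hb$.

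By Lemma~\ref{lem:inversion}, there is $c$ with $\nu(u)\mathrel{\cref H}c\mathrel Sb$. Choose $w\in(I+\Sigma_0H)(\src L)$ over $(\nu(u),c)$. Writing $h_1,h_2$ for the legs of $H$, the left leg of $I+\Sigma_0H$ is $[e,\nu]\circ(I+\Sigma_0h_1)$. Since $[e,\nu]$ is injective by~\ref{Z1}, $w$ lies in the summand $\Sigma_0H$, and
\[\Sigma_0(h_1)(w)=u,\qquad\nu(\Sigma_0(h_2)(w))=c.\]

Definition~\ref{def:preserves}, applied to $p_1$, now gives $\bar\rho\in\Sigma_1^F(H^X)(L)$ with $\Sigma_1^F(p_1)(\bar\rho)=\rho$ and $\partial^s\bar\rho=w$. By naturality along $p_1$, the element $\partial^t\bar\rho$ of $H(\tgt L)$ has the form $(a',c')$. By naturality along $p_2$, we have
\[\zeta(\Sigma_1^F(p_2)(\bar\rho))\colon c\Downarrow c'.\]
Since $c\mathrel Sb$ and $S$ is a simulation, there is a transition $b\Downarrow b'$ in $Z_1(L)$ with $c'\mathrel Sb'$. Then $a'\mathrel Hc'\mathrel Sb'$, hence $a'\mathrel Hb'$.
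\end{proof}

\subsection{The generated precongruence}\label{ss:closure}
\begin{prop}\label{prop:closure}
The least precongruence $P$ containing a substitution-closed simulation $R$ is a simulation.
\end{prop}
\begin{proof}
Let $S$ be the union of all substitution-closed simulations contained in $P$; by Lemma~\ref{lem:sims}, it is the greatest of them. As $P$ is a preorder, the same lemma shows that $\Delta$ and $S\seq S$ are among them, so $S$ is a preorder. Its Howe closure $H$ satisfies $S\subseteq H\subseteq P$, is substitution-closed because it is compatible, and is a simulation by Lemma~\ref{lem:key}. Hence $H=S$, so that $S$ is a precongruence. Since $R\subseteq S\subseteq P$, minimality of $P$ gives $P=S$, which is a simulation.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
Let $P$ be the least precongruence containing $\sim$. Since $\sim$ is symmetric, $P^\dagger$ is also a precongruence containing $\sim$. So $P\subseteq P^\dagger$, that is, $P$ is symmetric. It is substitution-closed, and it is a simulation by Proposition~\ref{prop:closure}. By definition of $\sim$, we get $P\subseteq{\sim}$, and thus ${\sim}=P$ is compatible.

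By Lemma~\ref{lem:pairs}, $\sim^Z$ is a transition $\Sigma_0$-monoid and ${\sim^Z}\to Z^2$ is a morphism in $\Trans$. By Proposition~\ref{prop:bisim}, $\sim^Z$ is $\sim^\otimes$. This proves Theorem~\ref{thm:general}, and Theorem~\ref{thm:main} follows by Lemma~\ref{lem:Z}.
\end{proof}

\begin{rem}
Applied to the greatest substitution-closed simulation, Proposition~\ref{prop:closure} shows that substitution-closed \emph{similarity} is a precongruence too.
\end{rem}

\begin{rem}\label{rem:general}
The construction of $\Z$ only needs $\Sigma_0$ to be finitary. Theorem~\ref{thm:main} therefore holds without preservation of sifted colimits, a hypothesis introduced in~\cite[\S5.2]{HL} for the transitive closure argument.

Likewise, suppose that $\Sigma_1^F$ merely preserves $\kappa$-filtered colimits, for some regular cardinal $\kappa$. Then the initial chain of $\check\Sigma_1$ converges at stage $\kappa$, and Lemma~\ref{lem:Z} holds with the same proof. So the theorem extends to rules with infinitely many premises, as anticipated in a footnote of~\cite[\S8.4]{HL}.
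\end{rem}

\section{Conclusion}\label{s:conclusion}
We have derived the congruence theorem of~\cite{HL} from the fact that substitution-closed simulations generate precongruences which are simulations. The argument uses only that terms decompose uniquely into variables and constructor applications, and that transitions are generated by the rules.

Proposition~\ref{prop:closure} depends on the framework only through Lemmas~\ref{lem:sims} and~\ref{lem:key}, which have counterparts in most applications of Howe's method. It would be worth investigating whether it can also replace the transitive closure argument in other settings, such as those of~\cite{HL23} and~\cite{Urbat}.

\begin{thebibliography}{99}

\bibitem{Abramsky}
S.~Abramsky.
The lazy lambda calculus.
In \emph{Research Topics in Functional Programming}. Addison-Wesley, 1990.

\bibitem{BHL}
P.~Borthelle, T.~Hirschowitz, and A.~Lafont.
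A cellular Howe theorem.
In \emph{Proc.\ LICS}, 2020.

\bibitem{Fiore}
M.~Fiore.
Second-order and dependently-sorted abstract syntax.
In \emph{Proc.\ LICS}, 2008.

\bibitem{FPT}
M.~Fiore, G.~Plotkin, and D.~Turi.
Abstract syntax and variable binding.
In \emph{Proc.\ LICS}, 1999.

\bibitem{FS}
M.~Fiore and P.~Saville.
List objects with algebraic structure.
In \emph{Proc.\ FSCD}, 2017.

\bibitem{Gavazzo}
F.~Gavazzo.
An algebraic approach to formal system metatheory.
In \emph{Proc.\ LICS}, LIPIcs 380, article 50, 2026.

\bibitem{Gordon}
A.~D. Gordon.
Bisimilarity as a theory of functional programming.
\emph{Theoretical Computer Science}, 228:5--47, 1999.

\bibitem{GV}
J.~F. Groote and F.~Vaandrager.
Structured operational semantics and bisimulation as a congruence.
\emph{Information and Computation}, 100(2):202--260, 1992.

\bibitem{HL}
T.~Hirschowitz and A.~Lafont.
A categorical framework for congruence of applicative bisimilarity in higher-order languages.
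\emph{Logical Methods in Computer Science}, 18(3):37:1--37:72, 2022. arXiv:2103.16833.

\bibitem{HL23}
T.~Hirschowitz and A.~Lafont.
A more general categorical framework for congruence of applicative bisimilarity.
arXiv:2303.11679, 2023.

\bibitem{Howe}
D.~J. Howe.
Proving congruence of bisimulation in functional programming languages.
\emph{Information and Computation}, 124(2):103--112, 1996.

\bibitem{Lassen}
S.~B. Lassen.
\emph{Relational Reasoning about Functions and Nondeterminism}.
PhD thesis, University of Aarhus, 1998.

\bibitem{Levy}
P.~B. Levy.
Infinitary Howe's method.
\emph{Electronic Notes in Theoretical Computer Science}, 164(1):85--104, 2006.

\bibitem{Pitts}
A.~M. Pitts.
Howe's method for higher-order languages.
In \emph{Advanced Topics in Bisimulation and Coinduction}, pages 197--232. Cambridge University Press, 2011.

\bibitem{Urbat}
H.~Urbat.
Higher-order behavioural conformances via fibrations.
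arXiv:2507.18509, 2025.

\bibitem{UTGMS}
H.~Urbat, S.~Tsampas, S.~Goncharov, S.~Milius, and L.~Schr\"oder.
Weak similarity in higher-order mathematical operational semantics.
In \emph{Proc.\ LICS}, 2023. arXiv:2302.08200.

\end{thebibliography}

\end{document}
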